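\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\mkg}{\mathfrak{g}}
\newcommand{\mkk}{\mathfrak{k}}
\newcommand{\mkt}{\mathfrak{t}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\title{Doubly excited states and quantum marginals:\\ the inner bound from the excitation number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

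\begin{abstract}
Maci\k{a}\.{z}ek and Tsanov built a polytope from the doubly excited states of a quantum system. Their main theorem says that, for a minuscule representation, this polytope lies inside the spectral polytope and is given by a convex hull formula. We show that both assertions are false in this generality. We then prove a corrected theorem for simply laced groups in a few lines, using a single observable, the number of excitations. It yields the original theorem in every simply laced case where that theorem is true. We list these cases for distinguishable particles, fermions and the fermionic Fock space. In the Fock space we prove the inclusion for any number of modes, although the formula fails from nine modes on. Whether the inclusion alone holds for all simply laced groups is left open.
\end{abstract}

\section{Introduction}

The one-body quantum marginal problem asks which spectra the one-particle reduced density matrices of a pure state can have. By Kirwan's convexity theorem \cite{K84}, the ordered spectra fill a convex polytope $\mP$, the \emph{spectral polytope}. Borland and Dennis described it for small fermionic systems \cite{BD}, and Higuchi, Sudbery and Szulc for qubits \cite{HSS}. General algorithms exist \cite{AK,VW}, but they are practical only in low dimensions, so simple bounds for $\mP$ are useful.

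Maci\k{a}\.{z}ek and Tsanov \cite{MT} proposed an inner bound. Let $\lambda$ be the highest weight, which records the spectra of a non-entangled ground state. Let $\mQ$ be the momentum polytope of the doubly excited states under the stabiliser of $\lambda$. The rays from $\lambda$ through $\mQ$ cut a polytope $\mP_2$ out of the positive Weyl chamber $\mkt_+$. Their central result \cite[Theorem 19]{MT} asserts, for every minuscule representation, that
\begin{align}
\mP_2&\subset\mP, \tag{A}\\
\mP_2&=\Conv(\lambda,\mQ)\cap\mkt_+. \tag{B}
\end{align}
Their argument describes the excitation spaces by sums of roots, estimates where each ray leaves $\mkt_+$ to obtain (B), and deduces (A) with a trial state. We know of no other proof and of no earlier correction.

\emph{This theorem cannot be proved as stated.} Assertion (B) fails for five qubits, and assertion (A) fails for $Sp(4)\times U(3)$ acting on $\CC^4\otimes\CC^3$. We prove the following in its place. Suppose that the group is simply laced, as it is in all the physical scenarios of \cite{MT}, and let $n$ be the mean number of excitations, an affine function of the spectra. Then
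\[
\Conv(\lambda,\mQ)\cap\mkt_+=\{\xi\in\mP_2:\ n(\xi)\le2\}\subset\mP .
\]
So (A) and (B) hold together exactly when $n\le2$ on $\mP_2$. We decide this condition for all systems of distinguishable particles and fermions, and for the Fock space.

The proof keeps the trial state of \cite{MT}. The simplification is that one Hermitian operator replaces both the combinatorics of weights and the analysis of rays: its eigenspaces are the excitation spaces, and its expectation value measures the position along a ray. The grading it defines is standard, and the excitation spaces themselves were computed by Landsberg and Manivel \cite{LM}. Our examples use Wildberger's root-distinct sets \cite{W}. For large Fock spaces we adapt Reuvers's idea of interpolating between vertices of the Pauli polytope \cite{R}.

Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:number} introduces the excitation number. Section \ref{sec:main} contains the counterexamples and the corrected theorem, whose whole proof consists of Lemma \ref{lem:number} and the argument following Theorem \ref{thm:main}. Section \ref{sec:apps} treats the physical scenarios.

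\section{Preliminaries}\label{sec:prelim}

We have three scenarios in mind. Each consists of a Hilbert space $\mH$, a group $K$ and a ground state $\ket\lambda$.
\begin{itemize}
\item Distinguishable particles: $\mH=\CC^{d_1}\otimes\dots\otimes\CC^{d_L}$ with all $d_k\ge2$, $K=U(d_1)\times\dots\times U(d_L)$, and $\ket\lambda=\ket1\otimes\dots\otimes\ket1$.
\item Fermions: $\mH=\Lambda^L(\CC^N)$ with $0<L<N$, $K=U(N)$, and $\ket\lambda=\ket1\wedge\dots\wedge\ket L$.
\item The even Fock space: $\mH=\bigoplus_j\Lambda^{2j}(\CC^N)$ with $N\ge2$, $K=Spin(2N)$, and $\ket\lambda$ the vacuum. The odd Fock space reduces to this one by exchanging particle and hole in one mode.
\end{itemize}

\paragraph{The general setting.}
Let a compact connected group $K$ act unitarily and irreducibly on $\mH$. Write $\mkk$ for its Lie algebra and $\mkg=\mkk\otimes\CC$. An invariant inner product identifies the space $i\mkk$ of observables with its dual. Weights and roots then lie in a Cartan subspace $\mkt\subset i\mkk$, and $H_\xi$ denotes the operator by which $\xi\in\mkt$ acts on $\mH$. Let $\mkt_+$ be the positive Weyl chamber, $\lambda$ the highest weight and $\ket\lambda$ a unit highest weight vector. The centraliser $K_\lambda$ of $\lambda$ is connected, and its roots are those orthogonal to $\lambda$. We denote its positive chamber by $(\mkt_\lambda)_+$.

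The representation is \emph{minuscule} if each weight is an extreme point of the convex hull of all the weights. The weight spaces are then one-dimensional, which is the other hypothesis listed in \cite{MT}. The group is \emph{simply laced} if the inner product can be chosen so that $(\alpha,\alpha)=2$ for every root $\alpha$, and we then make this choice. All three scenarios have both properties.

\paragraph{The momentum map.}
For a unit vector $\Psi$, define $\mu(\Psi)\in i\mkk$ by
\[
(\mu(\Psi),X)=\bra\Psi X\ket\Psi\qquad\text{for all }X\in i\mkk .
\]
The momentum $\mu_{K_\lambda}(\Psi)$ for the subgroup $K_\lambda$ is the orthogonal projection of $\mu(\Psi)$ onto $i\mkk_\lambda$. For any finite-dimensional unitary representation of a compact connected group, the momenta that lie in the positive chamber form a convex polytope \cite{K84}. For $K$ acting on $\mH$, this is the spectral polytope $\mP$.

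Suppose that a unit vector $\Psi=\sum_\eta a_\eta\ket\eta$ is a combination of unit weight vectors with distinct weights, no two of which differ by a root. Every root operator then sends $\Psi$ to a vector orthogonal to $\Psi$, so
\begin{equation}\label{eq:rd}
\mu(\Psi)=\sum_\eta|a_\eta|^2\,\eta .
\end{equation}
Following \cite{W}, we call such a superposition \emph{root-distinct}. The same rule computes $\mu_{K_\lambda}$ when no two of the weights differ by a root of $K_\lambda$.

\section{Excitation spaces and the excitation number}\label{sec:number}

Let $O^j$ be the span of the vectors $X_1\cdots X_r\ket\lambda$ with $r\le j$ and $X_1,\dots,X_r\in\mkg$. The \emph{$j$-excitation space} $N_j$ is the orthogonal complement of $O^{j-1}$ in $O^j$, with $N_0=\CC\ket\lambda$. Define the \emph{excitation number} $\hat n$ and the corresponding affine function on $\mkt$ by
\[
\hat n=(\lambda,\lambda)-H_\lambda,\qquad n(\xi)=(\lambda,\lambda-\xi).
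\]
In the three scenarios, $\hat n$ is the number of particles outside level $1$, the number of fermions outside the first $L$ modes, and half the number of fermions.

\begin{lemma}\label{lem:number}
Let $K$ be simply laced and $\mH$ minuscule. Then $N_j$ is the eigenspace of $\hat n$ with eigenvalue $j$. Moreover $\mkg=\mkg_{-1}\oplus\mkg_0\oplus\mkg_1$, where $\mkg_0=\mkk_\lambda\otimes\CC$ and $\mkg_sN_j\subset N_{j-s}$.
\end{lemma}

\begin{proof}
For a positive root $\alpha$, the points $\lambda,\lambda-\alpha,\dots,\lambda-(\lambda,\alpha)\alpha$ are weights. Three collinear points cannot all be extreme, so $(\lambda,\alpha)\in\{0,1\}$. Hence $\mkg$ is the sum of the eigenspaces $\mkg_s$ of $\operatorname{ad}\lambda$ with $s=-1,0,1$, and $\mkg_s$ lowers $\hat n$ by $s$. Since $\mkg_0\oplus\mkg_1$ preserves $\CC\ket\lambda$, the Poincar\'e--Birkhoff--Witt theorem gives $O^j=\sum_{r\le j}(\mkg_{-1})^r\ket\lambda$. The Hermitian operator $\hat n$ acts on the $r$th summand as $r$, so the summands are orthogonal and the $r$th one is $N_r$. By irreducibility they exhaust $\mH$.
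\end{proof}

\section{The inner bound from doubly excited states}\label{sec:main}

\begin{definition}[{\cite{MT}}]
Let $\mQ=\{\mu_{K_\lambda}(\phi):\phi\in N_2,\ \|\phi\|=1\}\cap(\mkt_\lambda)_+$ and
\[
\mP_2=\{(1-t)\lambda+tp:\ t\ge0,\ p\in\mQ\}\cap\mkt_+ .
\]
\end{definition}

If $N_2=0$ we set $\mP_2=\{\lambda\}$, and there is nothing to prove. Because the roots of $K_\lambda$ are orthogonal to $\lambda$, every point of $\mkt_+$ of the form $(1-t)\lambda+t\mu_{K_\lambda}(\phi)$, with $t>0$ and $\phi\in N_2$ a unit vector, belongs to $\mP_2$. Two examples show what has to change in (A) and (B).

\begin{example}[Assertion (B) is false]\label{ex:B}
Take five qubits, and let $\phi$ be the uniform superposition of the ten basis vectors with two excited qubits. Each marginal of $\phi$ is $\operatorname{diag}(\frac35,\frac25)$. At $t=\frac54$ the ray reaches the point where all five spectra are $(\frac12,\frac12)$, so this point is in $\mP_2$. Its excited populations add up to $\frac52$. On $\Conv(\lambda,\mQ)$ they add up to at most $2$.

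The estimate $t\le1$ in \cite{MT} needs one simple root to pair positively with all the double excitations present in $\phi$. Here the root of each qubit is orthogonal to the excitations of the other four.
\end{example}

\begin{example}[Assertion (A) is false]\label{ex:A}
Let $K=Sp(4)\times U(3)$ act on $\CC^4\otimes\CC^3$, where $Sp(4)\subset SU(4)$ is the compact symplectic group of rank two. Let $e_{\pm1},e_{\pm2}\in\CC^4$ be unit vectors of weights $\pm\varepsilon_1,\pm\varepsilon_2$. The twelve weights of $\mH$ are the vertices of the product of a square and a triangle, so $\mH$ is minuscule. We have $\ket\lambda=e_1\otimes\ket1$. Since $\mathfrak{sp}(4,\CC)e_1=\CC^4$, we get $O^1=\CC^4\otimes\ket1+e_1\otimes\CC^3$ and $O^2=\mH$. Therefore
\[
\phi=\tfrac1{\sqrt2}\,e_2\otimes\ket2+\tfrac12\,(e_{-2}+e_{-1})\otimes\ket3\ \in N_2 .
\]
The roots of $K_\lambda$ are $\pm2\varepsilon_2$ and the two roots of $U(3)$ that connect $\ket2$ and $\ket3$. No two weights of $\phi$ differ by one of these, so \eqref{eq:rd} gives $\mu_{K_\lambda}(\phi)=(-\frac14,\frac14;\,0,\frac12,\frac12)$. Taking $t=\frac23$, we find
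\[
\xi=\left(\tfrac16,\tfrac16;\ \tfrac13,\tfrac13,\tfrac13\right)\in\mP_2 .
\]

Suppose that $\mu(\Psi)=\xi$. The marginal of $\Psi$ on $\CC^3$ is maximally mixed, so by the Schmidt decomposition its marginal on $\CC^4$ is $\frac13(I-\ket w\bra w)$ for a unit vector $w$. The matrices in $\mathfrak{sp}(4)$ are traceless, so the $Sp(4)$-momentum of $\Psi$ is $-\frac13$ times that of $w$. As $Sp(4)$ is transitive on the unit sphere of $\CC^4$, this momentum has length $\frac13|\varepsilon_1|$. But $(\frac16,\frac16)$ has length $\frac{\sqrt2}6|\varepsilon_1|$. Hence $\xi\notin\mP$.

Here the step of \cite{MT} that fails is the equality of $\mu$ and $\mu_{K_\lambda}$ on $N_2$: the root operator of $\varepsilon_1-\varepsilon_2$ has a nonzero expectation value in $\phi$. This representation is spherical \cite{Kac}, so it also contradicts the equality $\mP=\mP_2$ in \cite[Theorem 20]{MT}. For a different cone at $\lambda$, exceptional behaviour outside the simply laced case was already noticed in \cite{HMT}.
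\end{example}

\begin{theorem}\label{thm:main}
Let $K$ be simply laced and $\mH$ minuscule. Then
\[
\Conv(\lambda,\mQ)\cap\mkt_+=\{\xi\in\mP_2:\ n(\xi)\le2\}\subset\mP .
\]
In particular, {\rm(B)} holds if and only if $n\le2$ on $\mP_2$, and in that case {\rm(A)} holds too.
\end{theorem}

\begin{proof}
Let $\xi=(1-t)\lambda+tp$, where $t\ge0$ and $p=\mu_{K_\lambda}(\phi)\in\mQ$. By Lemma \ref{lem:number}, $n(p)=\bra\phi\hat n\ket\phi=2$, so $n(\xi)=2t$. Since $\mQ$ is convex, the points with $t\le1$ make up $\Conv(\lambda,\mQ)$. This proves the equality.

For $t\le1$, put
\[
\ket\Psi=\sqrt{1-t}\,\ket\lambda+\sqrt t\,\ket\phi\ \in N_0\oplus N_2 .
\]
Operators from $\mkg_{\pm1}$ send $\Psi$ into $N_1\oplus N_3$, so their expectation values vanish, and $\mu(\Psi)=\mu_{K_\lambda}(\Psi)$. Operators from $\mkg_0$ preserve $N_0$ and $N_2$, so they produce no cross terms, and $\mu_{K_\lambda}(\Psi)=(1-t)\lambda+tp$. Thus $\mu(\Psi)=\xi$, which proves the inclusion.
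\end{proof}

A convenient test for the condition $n\le2$ is the mean excitation number of the maximally mixed state, $\bar n=\tr\hat n/\dim\mH$.

\begin{corollary}\label{cor:mean}
Under the same hypotheses, $n\le\bar n$ on $\mP_2$. Hence {\rm(A)} and {\rm(B)} hold whenever $\bar n\le2$.
\end{corollary}

\begin{proof}
The average $o$ of the weights is Weyl invariant, hence orthogonal to all roots, and $n(o)=\bar n$. For $\xi\in\mP_2$, both $\xi-o$ and $\lambda-o$ are dominant vectors in the span of the roots. Two such vectors have a nonnegative inner product, so $\bar n-n(\xi)=(\lambda-o,\xi-o)\ge0$.
\end{proof}

\begin{remark}
Sjamaar's outer bound \cite{S} says that $\mP$ lies in the cone at $\lambda$ over the $K_\lambda$-momentum polytope of $\bigoplus_{j\ge2}N_j$. If $\mH=N_0\oplus N_1\oplus N_2$, this reads $\mP\subset\mP_2$. In that case $\bar n\le2$ as well, so Corollary \ref{cor:mean} gives $\mP=\mP_2$. This recovers the equalities of \cite{MT} for two distinguishable particles, two fermions and the Fock space with $N\le5$.
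\end{remark}

\section{Applications and examples}\label{sec:apps}

In the three scenarios, $\bar n$ equals $\sum_k(1-1/d_k)$, $L(N-L)/N$ and $N/4$, respectively. The test $\bar n\le2$ turns out to be sharp, except for three particles of which one is a qubit.

\begin{theorem}\label{thm:list}
In the three scenarios, {\rm(A)} and {\rm(B)} hold together exactly for:
\begin{enumerate}
\item[(i)] at most two distinguishable particles, the systems $2\times d\times d'$ and $3\times3\times3$, and four qubits;
\item[(ii)] $L$ fermions on $N$ modes with $L(N-L)\le2N$;
\item[(iii)] the Fock space on $N\le8$ modes.
\end{enumerate}
\end{theorem}

Corollary \ref{cor:mean} covers every listed system other than $2\times d\times d'$. In the next three subsections we treat that family and exhibit, for each unlisted system, a point of $\mP_2$ with $t>1$. By Theorem \ref{thm:main}, such a point violates (B).

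\subsection{Distinguishable particles}

Write $\sqrt t\,\phi=\sum_{k<l}\phi_{kl}$, where exactly the particles $k$ and $l$ are excited in $\phi_{kl}$. Let $X_k$ be the sum of the unnormalised marginals on particle $k$ of the terms in which $k$ is excited. The $k$th component of $(1-t)\lambda+t\mu_{K_\lambda}(\phi)$ is the block matrix $(1-\tr X_k)\oplus X_k$. Using $K_\lambda$, we can make each $X_k$ diagonal with decreasing entries. The point then lies in $\mkt_+$ if and only if
\begin{equation}\label{eq:dom}
\tr X_k+\|X_k\|\le1\qquad\text{for all }k,
\end{equation}
where $\|\cdot\|$ is the operator norm.

\paragraph{Systems of size $2\times d\times d'$.}
Let $a,b,c$ be the squared norms of $\phi_{12},\phi_{13},\phi_{23}$. The qubit has only one excited level, so $\phi_{12}$ and $\phi_{13}$ are product vectors. Hence $\|X_2\|\ge a$ and $\|X_3\|\ge b$. Now \eqref{eq:dom} gives $2a+c\le1$ and $2b+c\le1$, and so $t=a+b+c\le1$.

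\paragraph{The unlisted systems.}
A solution of \eqref{eq:dom} with $t>1$ remains one when we add levels or particles. Every unlisted system arises in this way from five qubits, from $2\times2\times2\times3$ or from $3\times3\times4$. Five qubits were treated in Example \ref{ex:B}. For the other two systems we display only the excited factors.

For $2\times2\times2\times3$, choose real unit vectors $w_1,w_2,w_3$ at angles of $120^\circ$ in the excited plane of the qutrit. Put
\[
\phi_{k4}=\sqrt{2/9}\,\ket2\otimes w_k\quad(k\le3),\qquad
\phi_{kl}=\sqrt{5/36}\,\ket{22}\quad(k<l\le3).
\]
Then $X_1=X_2=X_3=\frac12$, $X_4=\frac13I_2$ and $t=\frac{13}{12}$. For $3\times3\times4$, put
\begin{gather*}
\phi_{12}=\sqrt{1/12}\,\ket{22}+\sqrt{5/24}\,\ket{33},\\
\phi_{13}=\sqrt{1/4}\,\ket{22}+\sqrt{1/8}\,\ket{33},\qquad
\phi_{23}=\sqrt{1/4}\,\ket{24}+\sqrt{1/8}\,\ket{33}.
\end{gather*}
Then $X_1=X_2=\frac13I_2$, $X_3=\frac14I_3$ and $t=\frac{25}{24}$. Both choices satisfy \eqref{eq:dom}, which proves (i).

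\subsection{Fermions}

For each $b\ge3$ we fix a graph $\Gamma_b$ on $b$ vertices, with weighted and coloured edges. The weights add up to $1$, those at any vertex add up to $2/b$, and edges of the same colour are disjoint.
\begin{itemize}
\item For $b\ne5$, take a disjoint union of triangles with edge weights $1/b$ and complete graphs on four vertices with edge weights $2/(3b)$. Use three colours. Each colour has total weight $\frac13$.
\item For $b=5$, take the complete graph with edge weights $\frac1{10}$, and split it into five pairs of disjoint edges. Four of the pairs get one colour each, and the last two edges get two further colours. The six colours have total weights $\frac15,\frac15,\frac15,\frac15,\frac1{10},\frac1{10}$.
\end{itemize}

Let $b=N-L$. Place $\Gamma_b$ on the empty modes, and label its colours by distinct pairs of occupied modes. Each edge then defines a doubly excited Slater determinant, in which two fermions have moved from the colour of the edge to its endpoints. Let $\phi$ be the superposition of these determinants whose squared amplitudes are the edge weights. Passing from one term to another moves at least two fermions, so $\phi$ is root-distinct.

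For $(L,b)=(3,7)$ use the labels $12,13,23$. For $(L,b)=(4,5)$ use $12,34,13,24,14,23$, in this order. In both cases \eqref{eq:rd} gives occupation $1-2/L$ on each of the first $L$ modes and $2/b$ on the others. The ray stays in $\mkt_+$ as long as $1-2t/L\ge2t/b$, that is, up to $t=\frac{21}{20}$ and $t=\frac{10}9$, respectively.

These examples survive the addition of filled or empty modes and the exchange of particles and holes. The inequality $Lb>2N$ is equivalent to $(L-2)(b-2)>4$, so every system that satisfies it arises from one of the two examples. This proves (ii).

\subsection{Fermionic Fock space}

We use as coordinates on $\mkt$ the occupation numbers $\nu_i=\frac12-\xi_{N+1-i}$. Then $\lambda$ is the origin, $n=\frac12\sum_i\nu_i$, and $\mkt_+$ is given by $\nu_1\ge\dots\ge\nu_N$ and $\nu_1+\nu_2\le1$. Basis vectors correspond to even sets of modes, and $N_2=\Lambda^4(\CC^N)$. A superposition is root-distinct when any two of its sets have a symmetric difference of size at least four.

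For $N\ge9$, arrange the first nine modes in a $3\times3$ grid, and let $\phi$ be the uniform superposition of its nine $2\times2$ subgrids. It is root-distinct and gives each of these modes occupation $\frac49$. The ray stays in $\mkt_+$ up to $t=\frac98$. This proves (iii) and completes the proof of Theorem \ref{thm:list}. \qed

\medskip
In this scenario the inclusion outlives the convex hull formula.

\begin{theorem}\label{thm:fock}
In the Fock space, {\rm(A)} holds for every $N$.
\end{theorem}

\begin{proof}
The polytope $\mP_2$ lies in the simplex $S=\mkt_+\cap\{\nu_N\ge0\}$. Its vertices are $v_0=0$, $v_1=(1,0,\dots,0)$ and, for $2\le k\le N$, the points $v_k$ with $k$ entries $\frac12$ followed by zeros. By Theorem \ref{thm:main} it is enough to show that $S\cap\{n\ge2\}\subset\mP$. The vertices of this set are the $v_k$ with $k\ge8$ and the points with $n=2$ on the edges $[v_j,v_k]$, where $j\le7$ and $k\ge9$. Since $\mP$ is convex, it suffices to prove two claims:
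\begin{enumerate}
\item[(a)] $v_k\in\mP$ for all $k\notin\{1,2,3,5\}$;
\item[(b)] for $j\in\{1,2,3,5\}$ and $k\ge9$, the edge $[v_j,v_k]$ contains a point of $\mP$ with $n\le2$.
\end{enumerate}
For $b\ge7$, let $T_b$ and $T_b'$ be the families of cyclic shifts of $\{0,1,3\}$ and of $\{0,2,3\}$ modulo $b$. The residues $\pm1,\pm2,\pm3$ are distinct, so two triples of one family share at most one point, and the two families are disjoint.

To prove (a), note first that $v_0=\lambda$. For even $k\ge4$, superpose the vacuum and the set $\{1,\dots,k\}$ with equal weights. For odd $k\ge7$, take the uniform superposition of the complements of the triples of $T_k$ among the first $k$ modes. It has occupations $1-3/k>\frac12$, which we lower to $\frac12$ by adding a multiple of the vacuum. All these states are root-distinct.

To prove (b), put $b=k-j$ and place $T_b$, $T'_b$ and $\Gamma_b$ on the modes $j+1,\dots,k$. Given a labelling of the colours by distinct pairs from $\{1,\dots,j\}$, let $\gamma(\text{labels})$ be the superposition of the four-element sets ``edge together with its label'', with the edge weights as squared amplitudes. Choose a root-distinct $\phi\in N_2$ from the following table. It has occupation $x$ on the first $j$ modes and $y$ on the next $b$.
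\[
\begin{array}{l|l|c|c}
 & \phi & x & y\\ \hline
j=1 & \text{uniform on the sets }\{1\}\cup\tau,\ \tau\in T_b & 1 & 3/b\\
j=2 & \text{uniform on }\{1\}\cup\tau,\ \{2\}\cup\tau',\ \tau\in T_b,\ \tau'\in T'_b & 1/2 & 3/b\\
j=3 & \gamma(12,13,23) & 2/3 & 2/b\\
j=5,\ b\ne5 & \sqrt{1/4}\,\ket{1234}+\sqrt{3/4}\,\gamma(15,25,34) & 1/2 & 3/(2b)\\
j=5,\ b=5 & \sqrt{1/3}\,\ket{1234}+\sqrt{2/3}\,\gamma(15,25,35,45,12,34) & 8/15 & 4/15
\end{array}
\]
In each row $x\ge y$ and $\nu_1+\nu_2\ge1$. The ray through $\mu(\phi)$ therefore meets $[v_j,v_k]$ at $t=1/(\nu_1+\nu_2)\le1$. This point has $n\le2$, and it lies in $\mP$ by Theorem \ref{thm:main}.
\end{proof}

\section{Summary and outlook}

For a minuscule representation of a simply laced group, superpositions of the ground state with doubly excited states realise the part of $\mP_2$ where the mean number of excitations is at most two. The theorem of \cite{MT} is true precisely when this part is all of $\mP_2$, and Theorem \ref{thm:list} says when that happens in the three scenarios. Without the simply laced hypothesis, even a point of $\Conv(\lambda,\mQ)\cap\mkt_+$ can lie outside $\mP$, as Example \ref{ex:A} shows. We have not classified the non-simply-laced cases.

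We have also not decided whether (A) holds in every simply laced case where (B) fails. It does in the Fock space, by Theorem \ref{thm:fock}. It does for qubits, where \cite{MT} compare $\mP_2$ directly with the polytope of \cite{HSS}. For general systems of fermions or distinguishable particles it remains unproved. Any proof must go beyond double excitations, because a state with $\bra\Psi\hat n\ket\Psi>2$ has a component in some $N_j$ with $j\ge3$.

\end{document}
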